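\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\K}{\textup K}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Bootstrap}{\mathcal B}
\newcommand*{\ID}{\textup{id}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

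\begin{document}

\title[The Bootstrap Class and Chains of Projections]{The Bootstrap Class and\\ Chains of Almost Commuting Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the K\"unneth problem for pairs of nuclear
  \(\Cst\)-algebras is equivalent to a problem about infinite chains
  of almost commuting projections in matrix algebras.  A positive
  answer forces a certain matrix of dimensions to have finite rank.
  We prove this for all truncations of the matrix at a fixed height,
  and we use Bruhat--Tits buildings to show that the corresponding
  statement fails for chains of every finite length.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ralf Meyer and Ryszard Nest~\cite{MN} defined a bootstrap class for
\(\Cst\)-algebras over a finite topological space.  For separable
nuclear algebras, they proved that membership depends only on whether
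the fibres lie in the ordinary bootstrap class~\(\Bootstrap\) of
Rosenberg and Schochet~\cite{RS}.  What remains is the case of a
one-point space: does every separable nuclear \(\Cst\)-algebra belong
to~\(\Bootstrap\)?  This is the UCT problem.  A positive answer would
imply the K\"unneth formula for \(\K_*(A\otimes B)\) for nuclear
\(A\) and~\(B\), and this consequence is open as well
(see \cite[Problem IV]{STW}).  Without nuclearity, both statements
fail because of Kazhdan's property~(T) \cite{Skandalis,Uuye,BD}.

We do not decide either problem.  Our results are an equivalent form
of the K\"unneth problem whose input is a sequence of matrices, a
partial positive result in this form, and a family of examples that
rules out a natural way to approach it.

A \emph{chain} consists of matrix algebras~\(M_k\), arranged on a
line, and projections \(r_k\in M_k\otimes M_{k+1}\) such that
neighbouring projections almost commute.  The sizes of the matrices
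are unrestricted.  We may cut off a chain by two further projections
\(a\) and~\(b\), called \emph{boundary conditions}.  The product of
all the projections is then close to a projection, whose rank we
denote by \(\langle a,b\rangle\).  If all projections commute
exactly, then the argument of Bravyi and Vyalyi~\cite{BV} shows that
the infinite matrix \(\bigl(\langle a,b\rangle\bigr)_{a,b}\) has
finite rank.  The question is how much of this survives small
commutators.

In Section~\ref{sec:chains}, we show that every projection in a
tensor product of two nuclear \(\Cst\)-algebras unfolds into a chain
that is infinite in both directions.  In Section~\ref{sec:edge}, we
attach to any infinite chain two nuclear \(\Cst\)-algebras
\(E_-\) and~\(E_+\) and a class in \(\K_0(E_-\otimes E_+)\).  We
deduce in Theorem~\ref{the:equivalence} that the K\"unneth formula
holds for all pairs of separable nuclear \(\Cst\)-algebras if and
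only if all these classes come from the bootstrap class.

If the class of a chain comes from the bootstrap class, then the
matrices \(\bigl(\langle a,b\rangle\bigr)\) have bounded rank for
distant boundary conditions with small commutators.  So an infinite
chain for which this fails would give a negative answer to the UCT
problem.  Without any hypothesis, we prove that the truncated
matrices \(\bigl(\min\{\langle a,b\rangle,k\}\bigr)\) have boundedly
many different rows for each~\(k\) (Theorem~\ref{the:rank}).

One may hope to get the rank bound from finitely many steps of
nuclear approximation, that is, from a sufficiently long finite piece
of the chain with sufficiently small commutators.  We show in
Section~\ref{sec:buildings} that this is impossible.  For every
length and every bound on the commutators, there is a finite chain
for which \(\bigl(\langle a,b\rangle\bigr)\) contains the infinite
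identity matrix (Theorem~\ref{the:buildings}).  The examples come
from buildings of type~\(\tilde C_n\).  They work because the Coxeter
diagram of this type is a path.

\smallskip

Several ingredients have predecessors.  The algebras~\(E_\pm\) are
compressions of a UHF algebra by a closed projection, as in Eberhard
Kirchberg's description of nuclear \(\Cst\)-algebras~\cite{Kirchberg};
see \cite{CW,Courtney} for related inductive systems of completely
positive maps.  The nearest-neighbour form is what we add to this.
Almost commutation is also the basis of the controlled
\(\KK\)-theory that Willett and Yu use to study the UCT~\cite{WY:UCT}.
The closest antecedent of Theorem~\ref{the:buildings} is due to
Aharonov, Harrow, Landau, Nagaj, Szegedy and Vazirani~\cite{AHLNSV}.
They use quantum expanders to build a gapped Hamiltonian with two
fixed particles in the middle and unbounded entanglement between the
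ends, and they ask about longer middle pieces.  Our examples have any
number of particles in the middle, and their terms almost commute.
The use of angles in rank two residues goes back to
Garland~\cite{Garland} and to Dymara and Januszkiewicz~\cite{DJ}.

\smallskip

We write~\(\otimes\) for the minimal tensor product and~\(\chi\) for
the characteristic function of \((1/2,\infty)\).  Elements of a
tensor product are viewed in larger tensor products by filling in
units.  We fix \(\delta_0\defeq 10^{-3}\).

\section{Chains of projections}
\label{sec:chains}

We define finite chains and their \(\K\)-theory classes.  Then we
show that nuclearity allows us to lengthen a chain without changing
its class.

\subsection{Finite chains}

\begin{definition}
  Let \(A\) and~\(B\) be unital \(\Cst\)-algebras and \(n\ge0\).  A
  \emph{chain of length~\(n\)} from \(A\) to~\(B\) consists of matrix
  algebras \(M_1,\dotsc,M_n\), called \emph{sites}, and projections
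  \(r_k\in M_k\otimes M_{k+1}\) for \(0\le k\le n\), called
  \emph{links}; here \(M_0\defeq A\) and \(M_{n+1}\defeq B\).  We
  require that the \emph{defect}
  \[
  \delta\defeq \sum_{k=1}^n \norm{[r_{k-1},r_k]}
  \]
  is at most~\(\delta_0\).
\end{definition}

Links that are not neighbours commute exactly.

\begin{lemma}
  \label{lem:product}
  The product \(x\defeq r_0r_1\dotsm r_n\) has distance at
  most~\(7\delta\) from a projection.
\end{lemma}

\begin{proof}
  Both \(x^*\) and~\(x^2\) become~\(x\) after exchanging each pair of
  neighbouring links once.  Hence \(\norm{x^*-x}\le\delta\) and
  \(\norm{x^2-x}\le\delta\).  The self-adjoint contraction
  \(y\defeq(x+x^*)/2\) satisfies \(\norm{y-x}\le\delta/2\) and
  \(\norm{y^2-y}\le3\delta\).  Thus \(\norm{\chi(y)-y}\le6\delta\).
\end{proof}

Any two projections at distance less than~\(1/2\) from~\(x\) are
unitarily equivalent.  Their class in \(\K_0(A\otimes M_1\otimes
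\dotsb\otimes M_n\otimes B)\cong\K_0(A\otimes B)\) is the
\emph{class of the chain}.

\subsection{Splitting a link}

\begin{lemma}
  \label{lem:split}
  There is a non-decreasing function \(\omega\colon[0,\infty)\to
  [0,\infty)\) with \(\lim_{t\to0}\omega(t)=0\) and the following
  property.  Let \(A\) and~\(D\) be unital \(\Cst\)-algebras
  with~\(A\) nuclear, let \(p\in A\otimes D\) be a projection, and
  let \(\eta>0\).  Then there are a matrix algebra~\(M\), projections
  \(e\in A\otimes M\) and \(r\in M\otimes D\), and \(v\in A\otimes
  M\) such that
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item \(vv^*=e\) and \(v^*v=1\otimes f\) for a minimal projection
    \(f\in M\);
  \item \(\norm{[e,r]}\le\eta\) and \(\norm{er-vpv^*}\le\eta\);
  \item \(\norm{[r,w]}\le\omega\bigl(\norm{[p,w]}\bigr)\) for every
    unital~\(D'\) and every projection \(w\in D\otimes D'\).
  \end{enumerate}
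\end{lemma}

\begin{proof}
  Choose \(s\in(0,1/2)\) with \(s+\sqrt s\le\eta\).  Since~\(A\) is
  nuclear, there are unital completely positive maps
  \(\varphi\colon A\to\Mat_N\) and \(\psi\colon\Mat_N\to A\) such
  that \(z\defeq(\psi\varphi\otimes\ID)(p)\) satisfies
  \(\norm{z-p}\le s\).  Since \(0\le z\le1\), this implies
  \(\norm{z-z^2}\le s\).  Write the positive matrix
  \(\bigl(\psi(e_{ij})\bigr)\) as \(b^*b\) with \(b\in\Mat_N(A)\).
  The entries of~\(b\) form a column \(V\in A^{N^2}\) with
  \(\psi(x)=V^*(1_N\otimes x)V\) and \(V^*V=1\).  Let
  \[
  y\defeq 1_N\otimes(\varphi\otimes\ID)(p),\qquad
  r\defeq\begin{pmatrix} y&\sqrt{y-y^2}\\ \sqrt{y-y^2}&1-y\end{pmatrix},
  \qquad M\defeq\Mat_{2N^2}.
  \]
  Then \(r\in M\otimes D\) is a projection.  Let \(v\in A\otimes M\)
  have \(V\oplus0\) as its first column and zeros elsewhere, and let
  \(e\defeq vv^*\).  Then (a) holds and \(v^*rv=z\otimes f\).  Hence
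  \[
  \norm{[e,r]}^2=\norm{(1-e)re}^2=\norm{ere-(ere)^2}
  =\norm{z-z^2}\le s.
  \]
  This and \(\norm{ere-vpv^*}\le s\) give~(b).

  The contraction \(\varphi\otimes\ID\) is a bimodule map over
  \(D\otimes D'\), so that \(\norm{[y,w]}\le\norm{[p,w]}\).  The
  entries of~\(r\) are fixed continuous functions of~\(y\).
  Approximating them by polynomials gives~(c), with a
  function~\(\omega\) that does not depend on the data.
\end{proof}

We apply this to the first link of a chain from \(A\) to~\(B\), with
\(\eta\le\delta_0\), and replace~\(r_0\) by the two links \(e\)
and~\(r\).  We call this \emph{splitting} the link.  If the new
defect is again at most~\(\delta_0\), then the class of the chain
does not change.  Indeed, \(v\) commutes with \(r_1,\dotsc,r_n\), so
the new product has distance at most~\(\eta\) from
\(vr_0\dotsm r_nv^*\), and conjugation by~\(v\) preserves the class
of a projection.  If~\(B\) is nuclear, we may split the last link in
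the same way.

\subsection{Infinite chains}

\begin{definition}
  An \emph{infinite chain} consists of matrix algebras~\(M_k\) and
  projections \(r_k\in M_k\otimes M_{k+1}\) for \(k\in\Z\) such that
  the numbers \(c_k\defeq\norm{[r_{k-1},r_k]}\) satisfy
  \(\sum_{k\in\Z}c_k\le\delta_0/4\).

  Let \(m\ge1\) and \(0\le t\le\delta_0/4\).  A \emph{right boundary
    condition} of \emph{depth}~\(m\) and \emph{tolerance}~\(t\), with
  values in a unital \(\Cst\)-algebra~\(B\), is a projection \(b\in
  M_m\otimes B\) with \(\norm{[r_{m-1},b]}\le t\).  A \emph{left
    boundary condition} is a projection \(a\in A\otimes M_{1-m}\)
  with \(\norm{[a,r_{1-m}]}\le t\).  For \(a\) and~\(b\) of the same
  depth~\(m\), we let
  \[
  \langle a,b\rangle\in\K_0(A\otimes B)
  \]
  be the class of the finite chain \((a,r_{1-m},\dotsc,r_{m-1},b)\).
\end{definition}

\begin{proposition}
  \label{pro:universal}
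  Let \(A\) and~\(B\) be unital and nuclear, and let \(p\in A\otimes
  B\) be a projection.  There is an infinite chain with boundary
  conditions \(a_m\) and~\(b_m\) of depth~\(m\), with values in \(A\)
  and~\(B\), such that the tolerances tend to~\(0\) and
  \(\langle a_m,b_m\rangle=[p]\) for all~\(m\).
\end{proposition}

\begin{proof}
  Choose a null sequence \(0<t_m\le\delta_0/4\) with
  \(2\sum_m\omega(t_m)\le\delta_0/4\), and \(0<\eta\le t_1\) with
  \(\omega(\eta)\le t_1\).  View~\(p\) as a chain of length~\(0\).
  Using this~\(\eta\), split~\(p\) on the side of~\(A\), and then
  split the second of the new links on the side of~\(B\).  This gives
  a chain \((a_1,r_0,b_1)\) with sites \(M_0,M_1\) in which both
  commutators have norm at most~\(t_1\).

  Suppose that \((a_m,r_{1-m},\dotsc,r_{m-1},b_m)\) has been
  constructed and that its two outer commutators have norm at
  most~\(t_m\).  Split~\(a_m\) into \((a_{m+1},r_{-m})\) and~\(b_m\)
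  into \((r_m,b_{m+1})\), with \(\eta=t_{m+1}\).
  Lemma~\ref{lem:split}.(c) gives \(c_{1-m},c_m\le\omega(t_m)\).  All
  chains that occur have defect at most~\(\delta_0\), so they all
  have the class~\([p]\).
\end{proof}

\section{Edge algebras}
\label{sec:edge}

Throughout this section, we fix an infinite chain.  We describe the
constructions for its right half, which has the sites~\(M_k\) for
\(k\ge1\).  The left half is treated symmetrically.

\subsection{A decreasing sequence of projections}

Let \(U_m\defeq M_1\otimes\dotsb\otimes M_m\), and let~\(U\) be the
inductive limit of these algebras.  Define projections \(P_m\in U_m\)
by
\[
P_1\defeq1,\qquad P_{m+1}\defeq\chi(P_mr_mP_m).
\]
For a right boundary condition~\(b\) of depth~\(m\), let
\(P_b\defeq\chi(P_mbP_m)\in U_m\otimes B\).  The link~\(r_m\) is
itself a boundary condition of depth~\(m\) and tolerance~\(c_m\), and
\(P_{r_m}=P_{m+1}\).  The next lemma shows that these definitions
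make sense.

\begin{lemma}
  \label{lem:step}
  Let~\(b\) have depth~\(m\) and tolerance~\(t\).  Then
  \(\norm{[P_m,b]}\le8t\).  The spectrum of \(P_mbP_m\) does not
  contain~\(1/2\), and \(P_b\le P_m\) and \(\norm{P_b-P_mb}\le16t\).
\end{lemma}

\begin{proof}
  Let \(d\defeq\norm{[P_m,b]}\) and \(y\defeq P_mbP_m\).  Then
  \(y-y^2=P_mb(1-P_m)bP_m\) has norm at most~\(d^2\).  So the
  spectrum of~\(y\) lies within~\(2d^2\) of \(\{0,1\}\).  If
  \(d\le8t\), we get \(\norm{P_b-P_mb}\le2d^2+d\le16t\), and the
  remaining assertions follow.

  We prove \(d\le8t\) by induction on~\(m\).  The case \(m=1\) is
  trivial.  For \(m\ge2\), let \(y'\defeq P_{m-1}r_{m-1}P_{m-1}\).
  Since~\(b\) commutes with~\(P_{m-1}\), we have
  \(\norm{[y',b]}\le t\).  By the induction hypothesis, the resolvent
  of~\(y'\) has norm at most~\(4\) on the circle
  \(\lvert\zeta-1\rvert=1/2\).  The Cauchy integral for
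  \(P_m=\chi(y')\) over this circle gives
  \(d\le\frac12\cdot4^2\cdot t\).
\end{proof}

Let~\(b\) be as above, let \(1\le j\le m\), and put
\[
R\defeq r_j\dotsm r_{m-1}b,\qquad
\sigma\defeq16(c_j+\dotsb+c_{m-1}+t).
\]
Iterating the lemma gives the first of the following two estimates:
\begin{equation}
  \label{eq:tail}
  \norm{P_b-P_jR}\le\sigma,\qquad \norm{RP_b-P_b}\le\sigma.
\end{equation}
For the second, observe that \((1-b)P_b=(1-b)(P_b-bP_m)\) has norm at
most~\(16t\).  Likewise, \(\norm{(1-r_k)P_b}\le16c_k\) for \(k<m\)
because \(P_b\le P_{k+1}\).

Now let \(j\ge2\) and \(x,y\in U_{j-1}\).  Since~\(y\) commutes
with~\(R\), we have \(P_bx(P_jR)yP_b=P_bxP_jy(RP_b)\).
Hence~\eqref{eq:tail} implies
\begin{equation}
  \label{eq:multiplicative}
  \norm{P_bxP_byP_b-P_bxP_jyP_b}\le2\sigma\norm x\norm y.
\end{equation}

\subsection{Nuclearity}

Let \(P_+\in U^{**}\) be the strong limit of the decreasing sequence
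\((P_m)\), and let \(\theta_+(x)\defeq P_+xP_+\) for \(x\in U\).

\begin{definition}
  The \emph{right edge algebra}~\(E_+\) is the norm closure of
  \(\theta_+(U)\) in~\(U^{**}\).  The left edge algebra~\(E_-\) is
  defined in the same way from the sites~\(M_k\) for \(k\le0\).
\end{definition}

\begin{proposition}
  \label{pro:nuclear}
  The space~\(E_+\) is a separable nuclear \(\Cst\)-algebra with
  unit~\(P_+\).  For every unital \(\Cst\)-algebra~\(B\) and every
  \(Z\in U\otimes B\), we have
  \begin{equation}
    \label{eq:norm}
    \norm{(\theta_+\otimes\ID)(Z)}=\lim_{m\to\infty}\norm{P_mZP_m}.
  \end{equation}
\end{proposition}

\begin{proof}
  Take \(b=r_m\) in~\eqref{eq:multiplicative} and let \(m\to\infty\).
  For \(x,y\in U_{j-1}\), this gives
  \begin{equation}
    \label{eq:product}
    \norm{\theta_+(x)\theta_+(y)-\theta_+(xP_jy)}
    \le32\norm x\norm y\sum_{k\ge j}c_k.
  \end{equation}
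  The right hand side tends to~\(0\) for \(j\to\infty\).  So~\(E_+\)
  is closed under multiplication.

  The inequality~\(\le\) in~\eqref{eq:norm} holds because
  \(\theta_+(P_mxP_m)=\theta_+(x)\).  For the converse, we may assume
  that all~\(P_m\) are non-zero and, after passing to \(2\times2\)
  matrices over~\(B\), that~\(Z\) is self-adjoint.  Choose
  states~\(\varrho_m\) on \(U\otimes B\) with \(\varrho_m(P_m)=1\) and
  \(\lvert\varrho_m(Z)\rvert=\norm{P_mZP_m}\).  A cluster
  point~\(\varrho\) satisfies \(\varrho(P_m)=1\) for all~\(m\).  In
  its GNS representation, \(U\) generates a semidiscrete von Neumann
  algebra.  The product map of such an algebra with its commutant is
  continuous for the minimal tensor norm~\cite{EL}.  So the
  representation extends to \(U^{**}\otimes B\), normally in the
  first factor.  The cyclic vector is fixed by~\(P_+\).  Hence
  \(\lim\norm{P_mZP_m}=\lvert\varrho(Z)\rvert\le\norm{P_+ZP_+}\).

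  Finally, the completely positive contraction~\(\theta_+\) induces a
  contraction from \(U\otimes B=U\otimes_{\max}B\) to
  \(E_+\otimes_{\max}B\).  For~\(Z\) in the algebraic tensor product,
  we get \(\norm{(\theta_+\otimes\ID)(Z)}_{\max}\le\norm{P_mZP_m}\)
  for all~\(m\).  By~\eqref{eq:norm}, the maximal and minimal norms
  agree.  Thus~\(E_+\) is nuclear.
\end{proof}

\begin{lemma}
  \label{lem:boundary}
  Let~\(b_i\) be right boundary conditions with values in~\(B_i\),
  depths \(m_i\to\infty\) and tolerances \(t_i\to0\).  Let
  \(C_i\defeq U_{m_i}\otimes B_i\).  There is a \(^*\)-homomorphism
  \[
  \beta\colon E_+\to\prod C_i\Big/\bigoplus C_i,\qquad
  \beta\bigl(\theta_+(x)\bigr)=[P_{b_i}xP_{b_i}]
  \quad\text{for }x\in\bigcup_jU_j.
  \]
\end{lemma}

\begin{proof}
  We have \(P_{b_i}\le P_j\) for \(m_i\ge j\).  So~\eqref{eq:norm}
  shows that~\(\beta\) is well-defined and contractive.  It is
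  multiplicative by \eqref{eq:multiplicative} and~\eqref{eq:product}.
\end{proof}

\subsection{The class of an infinite chain}

The link~\(r_0\) joins the two halves.  Let \(a\) and~\(b\) be
boundary conditions of depth~\(m\), and let \(\Pi\defeq P_a\otimes
P_b\).  Write the defect of \((a,r_{1-m},\dotsc,r_{m-1},b)\) as
\(\delta_-+\delta_+\), where~\(\delta_\pm\) collects the commutators
to the right and to the left of~\(r_0\), respectively.  The case
\(j=1\) of~\eqref{eq:tail} and its mirror image give
\[
\norm{P_b-r_1\dotsm r_{m-1}b}\le16\delta_+,\qquad
\norm{P_a-ar_{1-m}\dotsm r_{-1}}\le16\delta_-.
\]
It follows that \(\norm{[P_b,r_0]}\le33\delta_+\) and
\(\norm{[P_a,r_0]}\le33\delta_-\).  Therefore,
\[
\norm{[\Pi,r_0]}\le33\delta_0,\qquad
\norm{\Pi r_0\Pi-ar_{1-m}\dotsm r_{m-1}b}\le49\delta_0.
\]
By the first estimate, the spectrum of \(\Pi r_0\Pi\) lies within
\(2(33\delta_0)^2\) of \(\{0,1\}\).  By the second, the projection
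\(\chi(\Pi r_0\Pi)\) represents \(\langle a,b\rangle\).

The bounds for \([P_b,r_0]\) and \([P_a,r_0]\) pass to the strong
limits~\(P_\pm\).  So the same spectral bound holds for
\((\theta_-\otimes\theta_+)(r_0)\).

\begin{definition}
  The \emph{class of the infinite chain} is the class in
  \(\K_0(E_-\otimes E_+)\) of the projection
  \(p_r\defeq\chi\bigl((\theta_-\otimes\theta_+)(r_0)\bigr)\).
\end{definition}

Let \((a_i)\) and~\((b_i)\) be sequences of left and right boundary
conditions of the same depths \(m_i\to\infty\), with tolerances
tending to~\(0\).  Let \(\alpha\) and~\(\beta\) be the homomorphisms
from Lemma~\ref{lem:boundary}.  Since the edge algebras are nuclear,
taking tensor products of representing sequences defines a
\(^*\)-homomorphism \(\alpha\cdot\beta\) on \(E_-\otimes E_+\).  The
discussion above shows that
\begin{equation}
  \label{eq:evaluate}
  (\alpha\cdot\beta)(p_r)=[p_i]
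  \qquad\text{for projections~\(p_i\) that represent
    \(\langle a_i,b_i\rangle\).}
\end{equation}

\section{The K\"unneth formula}
\label{sec:Kuenneth}

\subsection{Reduction to infinite chains}

Let \(A\) and~\(B\) be separable and nuclear.  There are a separable
commutative \(\Cst\)-algebra~\(D\) and \(f\in\KK_0(D,A)\) that
induces an isomorphism on \(\K\)-theory~\cite{RS}.  This is the
approximation of~\(A\) from the bootstrap class in
\cite[\S4.3]{MN}.  The group \(\K_*(D\otimes B)\) is computed by
Schochet's K\"unneth sequence~\cite{Schochet}.  As usual, we say that
\((A,B)\) \emph{satisfies the K\"unneth formula} if the map
\begin{equation}
  \label{eq:Kuenneth}
  (f\otimes\ID)_*\colon\K_*(D\otimes B)\to\K_*(A\otimes B)
\end{equation}
is bijective.  This holds if~\(A\) belongs to~\(\Bootstrap\).  We
call a class in \(\K_*(A\otimes B)\) \emph{decomposable} if it lies
in the image of~\eqref{eq:Kuenneth}.

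We will use that \(\K\)-theory commutes with countable products of
stable \(\Cst\)-algebras (see \cite[\S2.7]{WY:book} or~\cite{BD}).
For any \(\Cst\)-algebras~\(C_i\), lifting projections and partial
isometries defines a homomorphism
\begin{equation}
  \label{eq:coordinates}
  \K_0\Bigl(\prod C_i\Big/\bigoplus C_i\Bigr)\to
  \prod\K_0(C_i)\Big/\bigoplus\K_0(C_i).
\end{equation}

\begin{theorem}
  \label{the:equivalence}
  The following are equivalent:
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item every pair of separable nuclear \(\Cst\)-algebras satisfies
    the K\"unneth formula;
  \item the class of every infinite chain is decomposable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Proposition~\ref{pro:nuclear} shows that (1) implies~(2).

  Assume~(2).  The cone of~\(f\) may be chosen nuclear
  \cite[\S3.3]{MN}, and its \(\K\)-theory vanishes.  So it suffices
  to prove \(\K_*(A\otimes B)=0\) for separable nuclear \(A\)
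  and~\(B\) with \(\K_*(A)=0\).  Suspending~\(B\) reduces this
  to~\(\K_0\).  Every separable nuclear \(\Cst\)-algebra is
  \(\KK\)-equivalent to a unital one
  \cite[Proposition 8.4.5]{Rordam}, so we may assume \(A\) and~\(B\)
  unital.  After replacing~\(A\) by a matrix algebra over it, we must
  show \([p]=0\) for a projection \(p\in A\otimes B\).

  Choose an infinite chain and boundary conditions as in
  Proposition~\ref{pro:universal}.  Embedding matrix algebras
  into~\(\Comp\), we get homomorphisms \(\alpha\) and~\(\beta\) as
  above, where~\(\alpha\) takes values in
  \[
  A_\infty\defeq\prod(A\otimes\Comp)\Big/\bigoplus(A\otimes\Comp).
  \]
  Both the product and the sum have vanishing \(\K\)-theory, so
  \(\K_*(A_\infty)=0\).  There is a separable subalgebra \(C\subseteq
  A_\infty\) with \(\alpha(E_-)\subseteq C\) and \(\K_*(C)=0\).  To
  find it, enlarge \(\alpha(E_-)\) repeatedly to a separable
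  subalgebra in which the countably many classes of the previous one
  vanish, and take the closure of the union.

  By~(2), we have \([p_r]=(g\otimes\ID)_*(y)\) with \(g\in
  \KK_0(D',E_-)\), \(y\in\K_0(D'\otimes E_+)\) and~\(D'\)
  commutative.  The Universal Coefficient Theorem for~\(D'\) gives
  \(\KK_0(D',C)=0\).  Hence \((\alpha\otimes\ID)_*[p_r]=0\) in
  \(\K_0(C\otimes E_+)\).  Since~\(E_+\) is nuclear,
  \(\alpha\cdot\beta\) factors through \(C\otimes E_+\).  Thus
  \((\alpha\cdot\beta)_*[p_r]=0\).  Now \eqref{eq:evaluate}
  and~\eqref{eq:coordinates} show that \([p]=\langle a_m,b_m\rangle\)
  vanishes for large~\(m\).
\end{proof}

\subsection{Boundary conditions of finite dimension}

If \(a\) and~\(b\) take values in matrix algebras, then
\(\langle a,b\rangle\) is a non-negative integer.  For an infinite
chain, let \(\mathcal R(m,t)\) be the infinite matrix with these
entries.  Its rows and columns are indexed by all left and right
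boundary conditions of depth~\(m\) and tolerance~\(t\) with values in
matrix algebras of any size.

\begin{theorem}
  \label{the:rank}
  Fix an infinite chain.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item For every \(k\in\N\), there are \(R\), \(m_0\) and \(t>0\)
    such that the entrywise minimum of \(\mathcal R(m,t)\) and~\(k\)
    has at most~\(R\) different rows for all \(m\ge m_0\).
  \item If the class of the chain is decomposable, then there are
    \(R\), \(m_0\) and \(t>0\) such that \(\mathcal R(m,t)\) has rank
    at most~\(R\) for all \(m\ge m_0\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  We first prove~(a).  It suffices to bound, for each \(j\ge1\), the
  number of different rows of the matrix that records whether
  \(\langle a,b\rangle\ge j\).  Let \(F_\pm\defeq E_\pm^{\otimes
  j}\rtimes S_j\), where the symmetric group permutes the factors.
  These algebras are nuclear.  The element
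  \[
  q\defeq p_r^{\otimes j}\cdot\frac1{j!}\sum_{s\in S_j}
  \sgn(s)\,s\otimes s\ \in F_-\otimes F_+
  \]
  is a projection.  In a minimal tensor product with an exact factor,
  each closed ideal is generated by the elementary tensors that it
  contains \cite[Propositions 2.16 and 2.17]{BK}.  Since~\(q\) is a
  projection, the ideal that it generates is already generated by
  finitely many of these, say, by \(y_l\otimes z_l\) for \(1\le l\le
  N\).  We claim that \(R\defeq2^N\) works.

  Otherwise, there are depths \(m_i\to\infty\), tolerances
  \(t_i\to0\), and left boundary conditions \(a_i^0,\dotsc,a_i^R\)
  whose rows are pairwise different for each~\(i\).  Fix a free
  ultrafilter on~\(\N\).  Let~\(\Hils_i^\mu\) be the range
  of~\(P_{a_i^\mu}\).  Lemma~\ref{lem:boundary} and the permutation
  action on \((\Hils_i^\mu)^{\otimes j}\) define a
  homomorphism~\(\alpha^\mu\) from~\(F_-\) to the ultraproduct of the
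  algebras \(\End\bigl((\Hils_i^\mu)^{\otimes j}\bigr)\).  There are
  \(\mu\ne\mu'\) such that \(\alpha^\mu\) and~\(\alpha^{\mu'}\)
  annihilate the same subset of \(\{y_1,\dotsc,y_N\}\).  For
  each~\(i\), choose a right boundary condition~\(b_i\) at which the
  rows of \(a_i^\mu\) and~\(a_i^{\mu'}\) differ.  These define a
  homomorphism~\(\beta\) on~\(F_+\) in the same way.

  In the ultraproduct, \((\alpha^\mu\cdot\beta)(y\otimes z)\) has
  norm \(\norm{\alpha^\mu(y)}\norm{\beta(z)}\).  Hence
  \(\alpha^\mu\cdot\beta\) annihilates~\(q\) if and only if
  \(\alpha^{\mu'}\cdot\beta\) does.  By~\eqref{eq:evaluate},
  \((\alpha^\mu\cdot\beta)(q)\) is represented by the projections
  onto the \(j\)th exterior powers of spaces of dimension
  \(\langle a_i^\mu,b_i\rangle\).  So it is non-zero if and only if
  \(\langle a_i^\mu,b_i\rangle\ge j\) along the ultrafilter.  This
  contradicts the choice of~\(b_i\).

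  Now we prove~(b).  For a commutative~\(D\), the cokernel of the
  exterior product \(\K_*(D)\otimes\K_*(E_+)\to\K_*(D\otimes E_+)\)
  is a torsion group.  So there are \(N\ge1\) and \(R\in\N\) with
  \[
  N[p_r]=\sum_{l=1}^Ry_l\otimes z_l+x,
  \]
  where \(y_l\in\K_0(E_-)\), \(z_l\in\K_0(E_+)\), and~\(x\) is a sum
  of products of odd classes.  If the assertion fails for this~\(R\),
  there are boundary conditions \(a_i^\mu\) and~\(b_i^\nu\) for
  \(0\le\mu,\nu\le R\), with depths tending to~\(\infty\) and
  tolerances tending to~\(0\), such that the matrix
  \(\bigl(\langle a_i^\mu,b_i^\nu\rangle\bigr)_{\mu,\nu}\) has rank
  \(R+1\) for each~\(i\).

  They define homomorphisms \(\alpha^\mu\) and~\(\beta^\nu\) to
  \(Q\defeq\prod\Comp/\bigoplus\Comp\).  We have \(\K_1(Q)=0\) and
  \(\K_0(Q)=\prod\Z/\bigoplus\Z\), and tensor products of sequences
  induce the pointwise product on \(\K_0(Q)\).  Represent
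  \(\alpha^\mu_*(y_l)\) and \(\beta^\nu_*(z_l)\) by integer sequences
  \(y_l^\mu(i)\) and \(z_l^\nu(i)\).  Then~\eqref{eq:evaluate} gives
  \[
  N\langle a_i^\mu,b_i^\nu\rangle=\sum_{l=1}^Ry_l^\mu(i)\,z_l^\nu(i)
  \]
  for large~\(i\).  So the matrix has rank at most~\(R\), a
  contradiction.
\end{proof}

\begin{corollary}
  \label{cor:criterion}
  Suppose that there is an infinite chain such that the ranks of
  \(\mathcal R(m_i,t_i)\) are unbounded for some sequences
  \(m_i\to\infty\) and \(t_i\to0\).  Then both of its edge algebras
  are separable nuclear \(\Cst\)-algebras outside the bootstrap
  class.
\end{corollary}

\begin{proof}
  The definitions are symmetric in the two halves.  If one edge
  algebra belongs to~\(\Bootstrap\), then
  Theorem~\ref{the:rank}.(b) applies to the chain or to its mirror
  image.
\end{proof}

\section{Chains from buildings}
\label{sec:buildings}

Both conclusions of Theorem~\ref{the:rank} fail for chains of finite
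length, however long they are and however well their links commute.

\begin{theorem}
  \label{the:buildings}
  Let \(n\ge2\) and \(0<\varepsilon\le\delta_0\).  There are matrix
  algebras \(M_1,\dotsc,M_n\), projections \(r_k\in M_k\otimes
  M_{k+1}\) for \(1\le k<n\), matrix algebras~\(A_i\), and
  projections \(a_i\in A_i\otimes M_1\) and \(b_i\in M_n\otimes A_i\)
  for \(i\in\N\) with the following property.  For all \(i,j\in\N\),
  the chain \((a_i,r_1,\dotsc,r_{n-1},b_j)\) has defect at
  most~\(\varepsilon\), and its class in~\(\Z\) is~\(1\) for \(i=j\)
  and~\(0\) otherwise.
\end{theorem}

We prove this in the next three subsections.

\subsection{The building}

Choose a prime~\(q\) so large that
\[
\lambda\defeq\frac{\sqrt{2q}}{q+1}\quad\text{satisfies}\quad
2n\lambda\le\varepsilon.
\]
Let~\(\Delta\) be the Bruhat--Tits building of
\(\textup{Sp}_{2n}(\Q_q)\); see~\cite{AB} for background.  Its
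vertices have types \(0,\dotsc,n\).  The Coxeter diagram is the path
through \(0,\dotsc,n\), with label~\(4\) on the two outer edges and
label~\(3\) on the others.  We need four facts.

\begin{enumerate}[label=\textup{(B\arabic*)}]
\item The chambers are exactly the sequences \((x_0,\dotsc,x_n)\) of
  vertices such that~\(x_k\) has type~\(k\) and consecutive vertices
  are adjacent.  Indeed, since the diagram is a path, the link of a
  vertex of type~\(k\) is the join of its parts of types below and
  above~\(k\).  So adjacency is transitive along increasing types,
  and buildings are flag complexes.

\item Each panel lies in \(q+1\) chambers, and any two chambers are
  joined by a gallery.

\item A residue of type \(\{k-1,k\}\) is a generalised triangle or
  quadrangle with all valencies \(q+1\).  The second singular value
  of its incidence matrix is \(\sqrt q\) or~\(\sqrt{2q}\),
  respectively~\cite{FH}.  Consider functions on the chambers of this
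  residue.  Let \(e_{k-1}\) and~\(e_k\) average over the choice of
  \(x_{k-1}\) and~\(x_k\), and let~\(w\) average over the whole
  residue.  Then \(\norm{e_{k-1}e_k-w}\le\lambda\).

\item There is a cocompact lattice~\(\Gamma\) in
  \(\textup{Sp}_{2n}(\Q_q)\) by~\cite{BH}.  It is infinite, finitely
  generated and linear, and hence residually finite.  By Selberg's
  Lemma, we may take it torsion-free.  Then it acts freely on the
  vertices of~\(\Delta\), preserves types, and has finitely many
  orbits of chambers.
\end{enumerate}

\subsection{Sites and links}

For \(1\le k\le n\), let~\(S_k\) be the finite set of
\(\Gamma\)-orbits of edges of type \((k-1,k)\).  Let
\(V_k\defeq\ell^2(S_k)\) and \(M_k\defeq\End(V_k)\).  We call
\(s_k\in S_k\) and \(s_{k+1}\in S_{k+1}\) \emph{matched} if they
contain the same orbit of vertices of type~\(k\).  Since~\(\Gamma\)
acts freely on vertices, a sequence \((s_k,\dotsc,s_l)\) in which all
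neighbours are matched is the same as a \(\Gamma\)-orbit of paths
\((x_{k-1},\dotsc,x_l)\) with consecutive types.

For \(1\le k<n\), define \(r_k\in M_k\otimes M_{k+1}\) as follows.
It vanishes on unmatched pairs.  A function on matched pairs is a
\(\Gamma\)-invariant function of paths \((x_{k-1},x_k,x_{k+1})\),
and~\(r_k\) averages it over the \(q+1\) choices of~\(x_k\).  These
choices lie in different orbits because~\(x_{k-1}\) has trivial
stabiliser.  So~\(r_k\) is an orthogonal projection.

Choose a representative for each orbit of vertices.  Then each
vertex~\(x\) is the translate of its representative by a unique
\(\gamma(x)\in\Gamma\).  Let~\(\pi\) be a unitary representation
of~\(\Gamma\) on a finite-dimensional space~\(\Hils_\pi\).  We
identify \(\Hils_\pi\otimes V_1\) with the space of
\(\pi\)-equivariant functions~\(F\) from edges \((x_0,x_1)\)
to~\(\Hils_\pi\), by sending~\(F\) to the invariant function
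\(\pi(\gamma(x_0))^{-1}F(x_0,x_1)\).  Let
\(a_\pi\in\End(\Hils_\pi)\otimes M_1\) be the projection that
averages~\(F\) over~\(x_0\).  For a second
representation~\(\sigma\), define \(b_\sigma\in
M_n\otimes\End(\Hils_\sigma)\) in the same way, using \(\gamma(x_n)\)
and averaging over~\(x_n\).

Put \(r_0\defeq a_\pi\) and \(r_n\defeq b_\sigma\).  No link changes
the vertex orbits at which it meets the neighbouring sites.  So each
link commutes with all the projections onto matched pairs.  By~(B1),
the fully matched subspace of
\[
\Hils_\pi\otimes V_1\otimes\dotsb\otimes V_n\otimes\Hils_\sigma
\]
is the space of \(\pi\otimes\sigma\)-equivariant functions~\(F\) on
chambers.  The identification multiplies~\(F\) by
\(\pi(\gamma(x_0))^{-1}\otimes\sigma(\gamma(x_n))^{-1}\).  On this
subspace, \(r_k\) is the average over~\(x_k\) for all \(0\le k\le
n\).  It is essential that the inner links fix \(x_0\) and~\(x_n\),
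so that they do not depend on \(\pi\) and~\(\sigma\).

\subsection{The class}

Let \(1\le k\le n\), and let~\(w_k\) be the projection onto the
intersection of the ranges of \(r_{k-1}\) and~\(r_k\).  The products
\(r_{k-1}r_k\) and \(r_kr_{k-1}\) vanish unless the sites on which
these two links act are matched.  On the matched part, the pair
\((r_{k-1},r_k)\) is a direct sum of copies of the pairs in~(B3).
Here we use that each residue of type \(\{k-1,k\}\) fixes a vertex
and hence has trivial stabiliser.  Thus
\begin{equation}
  \label{eq:angle}
  \norm{r_{k-1}r_k-w_k}\le\lambda,\qquad
  \norm{[r_{k-1},r_k]}\le2\lambda.
\end{equation}
So the defect is at most \(2n\lambda\le\varepsilon\).

Let~\(w\) be the projection onto the intersection of the ranges of
all links.  We show that it represents the class of the chain, using
an estimate of Fannes, Nachtergaele and Werner~\cite{FNW}.  Let
\(h_k\defeq1-r_k\) and \(H\defeq\sum_{k=0}^nh_k\).
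By~\eqref{eq:angle} and the structure of a pair of projections, the
non-zero spectrum of \(h_{k-1}+h_k\) is contained in
\([1-\lambda,2]\).  Hence
\[
h_{k-1}h_k+h_kh_{k-1}=(h_{k-1}+h_k)^2-(h_{k-1}+h_k)
\ge-\lambda(h_{k-1}+h_k).
\]
All other products \(h_jh_k\) are positive.  So
\(H^2\ge(1-2\lambda)H\), that is,
\begin{equation}
  \label{eq:gap}
  H\ge(1-2\lambda)(1-w).
\end{equation}

Let \(x\defeq r_0\dotsm r_n\).  Then \(xw=wx=w\).  We have \(h_0x=0\)
and \(\norm{h_kx}\le2\lambda\) for \(k\ge1\) because~\(h_k\) commutes
with \(r_0,\dotsc,r_{k-2}\) and \(h_kr_k=0\).  Now~\eqref{eq:gap}
gives
\[
\norm{x-w}^2=\norm{(1-w)x}^2
\le\frac{\norm{x^*Hx}}{1-2\lambda}
\le\frac{4n\lambda^2}{1-2\lambda}<\frac14.
\]
Thus the class of the chain is the rank of~\(w\).

A vector in the range of~\(w\) is fully matched.  So it is an
equivariant function on chambers that is constant on the chambers
through each panel.  By~(B2), it is constant.  Therefore, the class
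of the chain is
\[
\dim(\Hils_\pi\otimes\Hils_\sigma)^\Gamma.
\]
Since~\(\Gamma\) is infinite and residually finite, it has infinitely
many inequivalent irreducible unitary representations~\(\pi_i\) of
finite dimension.  Let \(a_i\defeq a_{\pi_i}\) and \(b_j\defeq
b_{\bar\pi_j}\).  Schur's Lemma finishes the proof of
Theorem~\ref{the:buildings}.\qed

\begin{corollary}
  \label{cor:no_bound}
  For every \(m\ge1\), there are sites \(M_{1-m},\dotsc,M_m\) and
  links \(r_{1-m},\dotsc,r_{m-1}\) with the following property.  For
  every \(R\in\N\), they are part of an infinite chain for which
  \(\mathcal R(m',0)\) contains the \(R\times R\) identity matrix for
  all \(m'\ge m+2\).  Thus the bounds in Theorem~\ref{the:rank}
  cannot be read off from any fixed number of links.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{the:buildings} with \(n=2m\) and
  \(\varepsilon=\delta_0/4\), and renumber the sites.  On the right,
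  add the site \(\End\bigl(\bigoplus_{j\le R}\Hils_{\bar\pi_j}\bigr)\)
  with the link \(\bigoplus_{j\le R}b_j\).  Let~\(f_j\) be the
  projection onto the \(j\)th summand.  Continue with
  sites~\(\Mat_R\).  Join the first of them by the link \(\sum_j
  f_j\otimes e_{jj}\) and the others by \(\sum_je_{jj}\otimes
  e_{jj}\).  Do the same on the left.  The links involving a
  site~\(\Mat_R\) commute exactly with their neighbours.  The
  boundary conditions \(e_{ii}\) and~\(e_{jj}\) have tolerance~\(0\),
  and their pairing is the class of
  \((a_i,r_{1-m},\dotsc,r_{m-1},b_j)\).
\end{proof}

For \(i=j\), the operator~\(H\) above is a frustration-free
nearest-neighbour Hamiltonian with a unique ground state and spectral
gap at least \(1-2\lambda\).  The ground state restricts to the trace
on \(\End(\Hils_{\pi_i})\).  The dimensions of the~\(\pi_i\) may be
chosen unbounded because~\(\Gamma\) is finitely generated and
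residually finite but not virtually abelian.  Since the inner sites
do not depend on~\(i\), the entanglement entropy across each link is
then unbounded.  So the phenomenon found in~\cite{AHLNSV} persists
for middle pieces of any length, with a gap close to~\(1\).  The
dimension of our sites grows with the length.

\section{Outlook}
\label{sec:outlook}

Theorem~\ref{the:equivalence} shows that infinite chains carry the
whole K\"unneth problem for pairs of nuclear \(\Cst\)-algebras.
Corollary~\ref{cor:criterion} turns a part of it into a question
about dimensions of subspaces of finite-dimensional Hilbert spaces:
do the matrices \(\mathcal R(m,t)\) of an infinite chain always have
bounded rank for large~\(m\) and small~\(t\)?  We do not know the
answer.

Our results restrict both possible answers.  By
Corollary~\ref{cor:no_bound}, a proof cannot work with a number of
links and a defect that are fixed in advance.  By
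Theorem~\ref{the:rank}.(a), a counterexample cannot be built from
pairings of bounded size.  In particular, the identity matrices in
Theorem~\ref{the:buildings} do not persist at all depths of a single
infinite chain.  The mechanism familiar from property~(T), where an
isolated invariant vector is either present or absent, therefore does
not suffice.  A counterexample to the rank bound has to show up as a
correction to pairings that are themselves unbounded.

Replacing the links in Section~\ref{sec:buildings} by their
complements does not change the defect, and the proof that the
pairings are bounded no longer applies.  We do not know whether such
chains can be lengthened indefinitely, with a fixed middle piece,
while keeping pairings of unbounded rank.

\end{document}
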